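\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The autonomous metric is universal]{The autonomous metric on the group of area-preserving diffeomorphisms of the 2-disc is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B G$ be the group of compactly supported area-preserving diffeomorphisms of the open disc, with the autonomous metric. We embed into $\B G$, with distortion arbitrarily close to one, the direct sum of countably many copies of $\B Z*\B Z$ equipped with a natural conjugation-invariant norm. It follows that $\B G$ contains bi-Lipschitz embedded free abelian and free groups of infinite rank, an isometric copy of every finite connected graph, and a quasi-isometric copy of every separable metric space. We show that the last statement is best possible. The same results hold for the entropy metric.
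\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Denote by $\B G=\Diff(\B D^2,\area)$ the group of smooth area-preserving diffeomorphisms of the open unit disc that have compact support. An element of $\B G$ is \emph{autonomous} if it is the time-one map of a compactly supported time-independent Hamiltonian. Such elements generate $\B G$ \cite{Ba}, and the least number of them needed to write $f$ is the \emph{autonomous norm} $\|f\|_{\Aut}$. They have zero topological entropy \cite{You}. Hence the elements of zero entropy also generate $\B G$, and their word norm, the \emph{entropy norm} of \cite{BM}, satisfies $\|f\|_{\Ent}\leq\|f\|_{\Aut}$. The two norms define bi-invariant metrics $\B d_{\Aut}$ and $\B d_{\Ent}$.

Brandenbursky and K\k{e}dra \cite[Theorem 1]{BK} found, for each $k$, a bi-Lipschitz monomorphism $\B Z^k\to(\B G,\B d_{\Aut})$. Brandenbursky and Marcinkowski \cite{BM} did the same for $\B d_{\Ent}$. Their constants depend on $k$. Which other groups, and which metric spaces, fit into $\B G$?

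Let $\Gamma=\langle p\rangle*\langle q\rangle\cong\B Z*\B Z$. For $w\in\Gamma$ let $\|w\|_\Gamma$ be the least number of conjugates of powers of $p$ and of $q$ whose product is $w$. For a normed group $H$ we write $H^\infty$ for the direct sum of countably many copies of $H$, with the norm $\|(w_j)\|_\infty=\max_j\|w_j\|$.

\begin{mainthm}\label{T:main}
For every $\eps\in(0,1)$ there is an injective homomorphism $\Psi\colon\Gamma^\infty\to\B G$ such that, for all $w\in\Gamma^\infty$,
$$
(1-\eps)\|w\|_\infty\leq\|\Psi(w)\|_{\Ent}\leq\|\Psi(w)\|_{\Aut}\leq\|w\|_\infty .
$$
\end{mainthm}

The first consequence extends the theorems of \cite{BK,BM} to infinite rank and to non-abelian groups, and makes their constants independent of $k$. Let $\B F$ be the free group with basis $y_1,y_2,\ldots$, normed by word length with respect to all conjugates of the $y_i^{\pm1}$.

\begin{mainthm}\label{T:groups}
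Let $\|\cdot\|$ be either $\|\cdot\|_{\Aut}$ or $\|\cdot\|_{\Ent}$, and let $\eps\in(0,1)$.
\begin{enumerate}
\item Let $V$ be $\B Z^\infty$ with the supremum norm, or $\B Z^k$ with the word norm, and denote this norm by $|\cdot|$. There is a monomorphism $\Phi\colon V\to\B G$ with
$$(1-\eps)(|v|+1)\leq\|\Phi(v)\|\leq|v|+1\qquad\text{for all } v\neq0 .$$
\item There is a monomorphism $\Phi\colon\B F^\infty\to\B G$ with $\frac15\|v\|_\infty\leq\|\Phi(v)\|\leq2\|v\|_\infty$.
\end{enumerate}
\end{mainthm}

The second consequence answers the question about metric spaces. A \emph{net} in a metric space is a subset within uniformly bounded distance of every point.

\begin{mainthm}\label{T:spaces}
Let $\B d$ be either $\B d_{\Aut}$ or $\B d_{\Ent}$.
\begin{enumerate}
\item A finite metric space embeds isometrically into $(\B G,\B d)$ if and only if its distances are integers.
\item A metric space embeds quasi-isometrically into $(\B G,\B d)$ if and only if it has a countable net. In particular, every separable metric space does.
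\end{enumerate}
\end{mainthm}

\subsection{Remarks}
\hfill
\begin{enumerate}
\item As in \cite{BK}, the embeddings can be chosen in the kernel of the Calabi homomorphism; see Remark \ref{R:Calabi}.

\item Unboundedness of the autonomous norm was first proved for the sphere, by Gambaudo and Ghys \cite{GG}. For later results on closed surfaces, including embeddings of $\B Z^k$, see \cite{B,BKS,BM,BS}. The lower bounds in these papers come from quasi-morphisms.

\item The problem of embedding non-abelian groups with bi-invariant metrics is raised in \cite[Section 1.2]{BK}. Quasi-morphisms cannot prove Theorem \ref{T:groups}(2): they are bounded on commutators, whereas $[y_1^n,y_2^n]$ has norm $2n$ in $\B F$. For the Hofer metric on $\Ham(\B S^2)$, Polterovich and Shelukhin \cite{PS} recently obtained a bi-Lipschitz embedding of the free group of rank two, with the same norm, by Floer theory. The Hofer and autonomous metrics are not comparable \cite[Section 5.1]{BK}.

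\item We do not know whether Theorem \ref{T:main} holds with $\eps=0$. This and other open points are listed in Section \ref{S:comments}.
\end{enumerate}

\subsection{Comments on the proof of Theorem \ref{T:main}}

The copies of $\Gamma$ are supported in disjoint concentric annuli, and this gives the upper bound. To estimate one coordinate from below, we cap the disc off to a sphere in which the corresponding annulus surrounds the equator. The use of spheres of varying area goes back to Biran, Entov and Polterovich \cite{BEP}.

The group $\Ham(\B S^2)$ acts on the balanced curve graph of Jia and Webb \cite{JW}, a relative of the fine curve graph of Bowden, Hensel and Webb \cite{BHW}. The hyperbolicity of this graph, proved in \cite{JW}, is our main external input. A diffeomorphism of zero entropy almost fixes a vertex. A word in large powers of two Dehn twists defines a geodesic, from which the exponents can be read off by measuring twisting.

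Given a factorization of such a word into $m$ maps of zero entropy, we form a disc with $m$ holes and follow marked pieces of the geodesic across it. Only $O(m)$ of them get lost. The others match the word with itself along disjoint arcs, as in the description of the cancellation norm in \cite{BGKM}. The matching produces a factorization in $\Gamma$ with barely more than $m$ factors.

\section{The construction on the sphere}\label{S:construction}

Let $\B S^2$ be the round sphere of area one, with coordinates $\theta\in\B R/\B Z$ and $r\in[-\frac12,\frac12]$ and area form $d\theta\wedge dr$. Fix $\rho\in(0,\frac12)$ and put
$$
R=\{|r|<\rho\},\qquad\eta=\rho/100,\qquad A=\{|r|\leq\eta\},\qquad\alpha=\{r=0\}.
$$
A smooth simple closed curve is \emph{balanced} if both its complementary discs have area at least $\frac12-\eta$. Let $\B X$ be the graph whose vertices are the balanced curves, two being adjacent if they are disjoint or meet transversely in exactly two points. The group $\Ham(\B S^2)$ acts on $\B X$ preserving the graph metric $d$.

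\begin{thm}[Jia--Webb {\cite[Theorem 3.2]{JW}}]
The graph $\B X$ is connected and Gromov hyperbolic.
\end{thm}

Write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. We fix $\delta\geq1$ such that $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$ for all vertices $o,x,y,z$.

Let $\chi$ be a smooth non-decreasing function equal to $0$ for $r\leq-\eta/2$ and to $1$ for $r\geq\eta/2$. The map
$$a(\theta,r)=(\theta+\chi(r),r)$$
is an area-preserving Dehn twist supported in $A$. By cutting off a Hamiltonian that depends only on $\theta$, we obtain $\phi\in\Ham(\B S^2)$, compactly supported in $R$, such that
$$\phi(\theta,r)=\left(\theta,r+\tfrac\rho4\sin2\pi\theta\right)\qquad\text{for }|r|\leq\rho/2 .$$
Put $b=\phi a\phi^{-1}$, $B=\phi(A)$ and $\beta=\phi(\alpha)$.

\begin{thm}\label{T:sphere}
For every $\eps\in(0,1)$ there are $N\in\B N$ and $u\in\langle a,b\rangle$ such that the homomorphism
$$\psi\colon\Gamma\to\Ham(\B S^2),\qquad\psi(p)=a^N,\quad\psi(q)=ua^Nu^{-1},$$
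has the following property. If $h_1,\ldots,h_m\in\Ham(\B S^2)$ have zero entropy and $h_1\cdots h_m$ agrees with $\psi(w)$ on $R$, then $m\geq(1-\eps)\|w\|_\Gamma$.
\end{thm}

\section{Proofs}

\subsection{Diffeomorphisms of zero entropy}

\begin{lem}\label{L:log}
If balanced curves $x,y$ meet transversely in $k\geq2$ points, then $d(x,y)\leq1+\log_{3/2}k$.
\end{lem}

\begin{proof}
The number $k$ is even. It suffices to find, for $k\geq4$, a vertex adjacent to $x$ that meets $y$ transversely in at most $2k/3$ points.

Let $U^\pm$ be the discs bounded by $x$. Direct each arc of $y\cap U^+$ towards a side containing at least half of the other arcs. The dual tree has a sink, which is a component $F$ of $U^+\setminus y$. Group the points of $x\cap y$ according to the arc of $\partial F$ on or behind which they lie. Each group has an even number of points, at most $k/2+1$, and hence at most $2k/3$. Thus some union of consecutive groups has between $k/3$ and $2k/3$ points. We obtain an arc $\omega$ in $F$ whose ends divide $x$ into two arcs $I_1,I_2$, each containing at most $2k/3$ points of $y$.

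Identify $U^-$ with a round disc in which the arcs of $y$ are straight chords, and join the ends of $\omega$ by a circular arc $\omega'$ in $U^-$. If $\omega'$ lies between $I_i$ and the straight segment, then it meets each chord at most as often as the chord has ends on $I_i$. So $|\omega'\cap y|\leq2k/3$. As $\omega'$ sweeps from $I_1$ to $I_2$, the area of a disc bounded by $\omega\cup\omega'$ grows from less than $\area(U^+)$ to more than $\area(U^-)$. It therefore lies in $(\frac12-\eta,\frac12+\eta)$ for an open set of arcs $\omega'$. Take a generic one and smooth the two corners.
\end{proof}

\begin{lem}\label{L:entropy}
Every $h\in\Ham(\B S^2)$ of zero entropy moves some vertex of $\B X$ by a distance bounded in terms of $\delta$.
\end{lem}

\begin{proof}
By Yomdin's theorem \cite{Yom}, the exponential growth rate of the length of a smooth curve under a $C^\infty$ diffeomorphism is at most the entropy. By Crofton's formula, some great circle meets $h^n\alpha$ transversely in a number of points bounded by a constant times the length of $h^n\alpha$. Any two great circles are adjacent, so $d_n:=d(\alpha,h^n\alpha)=o(n)$ by Lemma \ref{L:log}.

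Hyperbolicity, applied to $\alpha,h\alpha,h^2\alpha,h^n\alpha$, gives
$$\max\{d_{n-2},d_n\}\geq d_{n-1}+(d_2-d_1-2\delta).$$
If the last bracket were positive, $d_n$ would grow linearly, by induction. Hence $d_2\leq d_1+2\delta$, that is, $(\alpha|h^2\alpha)_{h\alpha}\geq d_1/2-\delta$. A middle vertex of a geodesic from $\alpha$ to $h\alpha$ is then as required.
\end{proof}

\subsection{Twisting along chains}

A \emph{band} is a smooth closed annulus $Q\subset\B S^2$ with balanced boundary circles. Its \emph{caps} are the two components of $\B S^2\setminus Q$. A band has area at most $2\eta$, so every balanced curve in it is essential in it. For each band we fix a \emph{core}, meaning an essential curve in its interior, and arbitrary positively oriented coordinates in $\B R/\B Z\times[0,1]$.

A \emph{crossing arc} of $Q$ joins its two boundary circles through its interior. The \emph{twisting} $\tau_Q(\xi)$ of a crossing arc is the change of the angular coordinate along $\xi$, from bottom to top. Comparing ends in the universal cover of $Q$ gives, for any two crossing arcs,
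\begin{equation}\label{E:lifts}
\text{the interior of a lift of $\zeta$ meets at least $|\tau_Q(\xi)-\tau_Q(\zeta)|-1$ lifts of $\xi$.}
\end{equation}
A simple closed curve $x$ \emph{crosses} $Q$ if it meets both boundary circles. It then contains finitely many crossing arcs, whose twistings differ by at most $1$, and we let $\tau_Q(x)$ be the least of these twistings. If $x$ and $y$ cross $Q$, then $|\tau_Q(x)-\tau_Q(y)|$ is at most $1$ when they are disjoint and at most $3$ when $d(x,y)\leq1$. A balanced curve that does not cross $Q$ is within distance $2$ of the core.

For balanced curves $x,y$ let $\Delta(x,y)$ be the least area of the symmetric difference of a disc bounded by $x$ and a disc bounded by $y$. This is a pseudo-metric, and $\Delta\leq2\eta$ on disjoint curves. Hence a balanced curve that does not cross a band is within $\Delta$-distance $4\eta$ of its core. On the other hand,
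\begin{equation}\label{E:Delta}
\Delta(\alpha,\beta)=\rho/2\pi>8\eta .
\end{equation}

A \emph{twist band} is a band $gA$, where $g\in\Ham(\B S^2)$, together with the core $g\alpha$, the twist $gag^{-1}$ and the \emph{layers} $g\{r=\mathrm{const}\}$. The layers carry the probability measure $d\chi$. In particular, $B=\phi A$ is a twist band with twist $b$.

Let $(e_i)_{i\in\B Z}$ be integers with $|e_i|\geq10$, and let $g_i\in\Ham(\B S^2)$ satisfy $g_{i+1}=g_ia^{e_i}$ for even $i$ and $g_{i+1}=g_ib^{e_i}$ for odd $i$. Put $A_i=g_iA$ for even $i$ and $A_i=g_iB$ for odd $i$, and let $x_i$ be the core of $A_i$. We call this sequence a \emph{chain} with \emph{exponents} $e_i$, and a finite run $x_j,\ldots,x_k$ a \emph{segment}. We write $\mu_i(Z)$ for the measure of the set of layers of $A_i$ contained in a set $Z$.

The pair $(A_i,A_{i+1})$ is the image of $(A,B)$ or $(B,A)$ under $g_{i+1}$, so $x_i$ and $x_{i+1}$ are adjacent. The $e_i$-th power of the twist of $A_i$ takes $x_{i-1}$ to $x_{i+1}$. By \eqref{E:Delta}, every balanced curve crosses $A_i$ or $A_{i+1}$, and every band is crossed by $x_i$ or $x_{i+1}$.

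The next proof follows Leininger's proof of the Behrstock inequality \cite{Be,Ma}.

\begin{lem}\label{L:geodesic}
Every chain is a geodesic: $d(x_j,x_k)=|j-k|$.
\end{lem}

\begin{proof}
Write $\tau_i=\tau_{A_i}$. Say that a vertex $x$ crossing $A_i$ is \emph{after} $A_i$ if $|\tau_i(x)-\tau_i(x_{i+1})|\leq3$, and \emph{before} $A_i$ if $|\tau_i(x)-\tau_i(x_{i-1})|\leq3$.

We claim that every vertex $x$ is after $A_i$ or before $A_{i+1}$. Note that the boundary circles of either band cross the other band. If $x$ does not cross $A_i$, then it crosses $A_{i+1}$, and some boundary circle of $A_i$ misses both $x$ and $x_i$. So $x$ is before $A_{i+1}$. Suppose that $x$ crosses $A_i$ but is not after it. Then $x$ has a crossing arc of $A_i$ whose twisting differs by more than $2$ from that of each boundary circle of $A_{i+1}$. By \eqref{E:lifts} its interior meets both these circles, so it contains a crossing arc of $A_{i+1}$ disjoint from $\partial A_i$. Comparing $x$, this arc, a boundary circle of $A_i$ and $x_i$ in turn shows that $x$ is before $A_{i+1}$.

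Since $\tau_i(x_{i+1})-\tau_i(x_{i-1})=e_i$ and $|e_i|>9$, a vertex after $A_i$ and a vertex before $A_i$ are never equal or adjacent. Therefore, if $x$ is after $A_{i+1}$ and $d(x,y)\leq1$, then $y$ is after $A_i$. It follows that, for $j<k$, the number of $i\in[j,k)$ such that $x$ is after $A_i$ is a $1$-Lipschitz function of $x$. It equals $0$ at $x_j$ and $k-j$ at $x_k$.
\end{proof}

\begin{lem}\label{L:twist}
There is an integer $C_0\geq3$, depending only on the data of Section \ref{S:construction}, such that the following holds for every chain and every band $Q$. If $j<k$ and $x_j,x_k$ cross $Q$, then
$$
\Big|\tau_Q(x_k)-\tau_Q(x_j)-\sum_{j<i<k}e_i\mu_i(Q)\Big|\leq C_0(k-j).
$$
Moreover, if $\mu_i(Q)>0$ then $x_i$ does not cross $Q$.
\end{lem}

\begin{proof}
If $\mu_i(Q)>0$, then $Q$ contains a layer of $A_i$ other than $x_i$. This layer is essential in $Q$ and disjoint from $x_i$, which proves the last statement. Of two consecutive curves at least one crosses $Q$, and twisting changes by at most $3$ along an edge. So it is enough to treat a segment $x_{i-1},x_i,x_{i+1}$. After applying a Hamiltonian diffeomorphism, $A_i=A$, the curve $y=x_{i-1}$ is $\beta$ or $\phi^{-1}\alpha$, and $x_{i+1}=a^ey$ with $e=e_i$. The set $y\cap A$ consists of two arcs, both graphs over $r$. Below, ``bounded'' means bounded independently of $e$ and $Q$.

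Let $J_0\subset[-\eta,\eta]$ be the set of heights of the layers contained in $Q$, and let $J_\pm$ be the sets of heights of the layers meeting the two caps of $Q$. These three sets are intervals, possibly empty, and they cover $[-\eta,\eta]$. Divide $[-\eta,\eta]$ into $|e|$ closed \emph{small} intervals on each of which $e\chi$ varies by one. Let $J$ be the union of those contained in $J_0$. A small interval that lies in none of $J_0,J_+,J_-$ contains an end of one of them. Hence, by merging small intervals, we can divide $[-\eta,\eta]$ into a bounded number of closed intervals, each of which is $J$, or lies in $J_+$ or $J_-$, or is small.

Let $T$ be the homeomorphism equal to $a^e$ over $J$ and to the identity elsewhere. It is a power of a Dehn twist of $Q$, with exponent within $2$ of $e\mu_i(Q)$. So $z=T^{-1}x_{i+1}$ crosses $Q$, and it remains to bound $|\tau_Q(z)-\tau_Q(y)|$.

Take crossing arcs $\xi\subset y$ and $\zeta\subset z$ of $Q$. Divide the sphere into the closed caps of $A$ and the annuli over the intervals above. This cuts $\xi$ and $\zeta$ into a bounded number of pieces. Over the small intervals, cut them further into boundedly many pieces of angular variation less than $\frac12$. We claim that the union $Z$ of a piece of $\xi$ and a piece of $\zeta$ from the same region does not separate the caps of $Q$.

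In the caps of $A$ and over $J$ the curves $y$ and $z$ coincide, so $Z$ is an arc or two disjoint arcs. In the other regions $Z$ misses an arc running across the region. Over an interval in $J_\pm$ such an arc is found in a cap of $Q$, and over a small interval we take a vertical segment. Thus $\B S^2\setminus A$ lies in one component of $\B S^2\setminus Z$. Both caps of $Q$ meet $\B S^2\setminus A$, by area, and the claim follows.

Consequently a lift of a piece of $\zeta$ meets at most one lift of each piece of $\xi$ from the same region. By \eqref{E:lifts}, $|\tau_Q(\xi)-\tau_Q(\zeta)|$ is bounded.
\end{proof}

\begin{lem}\label{L:cycle}
Let $\sigma_1,\ldots,\sigma_k$ be segments of chains, of total length $\ell$. Suppose that the last curve of each $\sigma_l$ is within distance $c$ of the first curve of $\sigma_{l+1}$, indices being taken modulo $k$. Let $Q$ be a band whose core has distance more than $c+2$ from at least one curve of each of these $k$ pairs. Then
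$$\Big|\sum e_i\mu_i(Q)\Big|\leq C_0(\ell+kc),$$
where the sum is over the interior indices of all the segments.
\end{lem}

\begin{proof}
Join each pair by a geodesic. All its vertices cross $Q$, so $\tau_Q$ changes by at most $3c$ along it. Now add up the changes of $\tau_Q$ around the cycle, using Lemma \ref{L:twist}.
\end{proof}

\begin{lem}\label{L:sum}
Let $A^1,\ldots,A^k$ be twist bands with layer measures $\mu^1,\ldots,\mu^k$. If $|\sum_l s_l\mu^l(Q)|\leq c$ for every band $Q$, then $|\sum_l s_l|\leq2^kc$.
\end{lem}

\begin{proof}
For a non-empty $I\subset\{1,\ldots,k\}$ let $Z_I$ be the intersection of the interiors of the $A^j$ with $j\in I$. Almost every layer of $A^l$ lies in the interior of $A^l$, so inclusion--exclusion gives $\sum_I(-1)^{|I|+1}\mu^l(Z_I)=1$. It therefore suffices to prove that $|\sum_l s_l\mu^l(Z_I)|\leq c$ for each $I$.

We may assume that some layer lies in $Z_I$. It separates the caps of each $A^j$ with $j\in I$. Let $V^\pm$ be the unions of the closures of these caps on its two sides. Two caps on the same side intersect, by area, so $V^+$ and $V^-$ are disjoint continua, and their complement is $Z_I$. Every layer in $Z_I$ separates $V^+$ from $V^-$. All simple closed curves separating two disjoint continua in the sphere lie in one component $W$ of their complement, and $W$ is an open annulus. Exhaust $W$ by increasing smooth closed essential annuli $Q_n$. These are bands, and $\mu^l(Q_n)\to\mu^l(Z_I)$ for each $l$.
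\end{proof}

\subsection{The choice of $u$ and $N$}\label{SS:choice}

Fix an integer $D\geq\max\{5,4\delta\}$ for which the following hold. The first statement is Lemma \ref{L:entropy}, and the other two are standard consequences of the thinness of triangles \cite[Chapter III.H.1]{BH}.
\begin{itemize}
\item[(H1)] Every element of zero entropy moves some vertex by at most $D$.
\item[(H2)] If $(x|y)_o\leq2\delta$ and $(x|y)_{o'}\leq2\delta$, then $d(o,o')\leq|(o|y)_x-(o'|y)_x|+D$.
\item[(H3)] Let $L>2\delta$, and let $(x_i)_{|i|\leq M}$ and $(y_j)_{0\leq j\leq P}$ be geodesics with $(y_P|x_{-M})_{x_0}\geq L$ and $(y_0|x_M)_{x_0}\geq L$. Then there is $c$ such that $0\leq c-i\leq P$ and $d(x_i,y_{c-i})\leq D$ whenever $|i|\leq L-D$.
\end{itemize}
From now on we put
$$
L=10D,\qquad M=12D,\qquad E=10D(C_0+8),\qquad C_1=\frac{36\cdot2^{M/2\delta}}{1-2^{-1/2\delta}} .
$$
Choose integers $k_0\geq2$ and $K\geq1$ such that
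\begin{equation}\label{E:choice}
\frac{k_0}{k_0-1}\Big(1+\frac{2C_1}{K}\Big)\leq\frac1{1-\eps}.
\end{equation}
Put $n_\kappa=2\kappa E$ for $1\leq\kappa\leq K$. Let $u=b^{e_1}a^{e_2}\cdots b^{e_{(K+1)M-1}}$ be the alternating word in which $e_{\kappa M}=n_\kappa$ and all other exponents equal $10$. Finally, put
$$
E'=k_0\big(2(K+1)M(C_0+n_K)+3DC_0\big),\qquad N=2^{k_0}E'+1 .
$$
In particular, $N>n_K+E$.

Let $w=p^{s_1}q^{s_2}\cdots p^{s_{2n-1}}q^{s_{2n}}$, with $n\geq1$ and all $s_i\neq0$. Then
$$\psi(w)=a^{Ns_1}\,u\,a^{Ns_2}\,u^{-1}\cdots a^{Ns_{2n-1}}\,u\,a^{Ns_{2n}}\,u^{-1}$$
is an alternating word with $P=2n(K+1)M$ exponents. Repeating them periodically, with $g_0=\mathrm{id}$, defines the \emph{chain of $w$}. Its bands lie in $R$, and $\psi(w)$ shifts it by $P$.

The indices divisible by $(K+1)M$ are called \emph{corners}. They correspond to the syllables of $w$ and have exponents $Ns_i$. The other multiples of $M$ are called \emph{letters}. A letter with exponent $n_\kappa$ or $-n_\kappa$ is \emph{positive} or \emph{negative} of \emph{type} $\kappa$. All remaining exponents are $\pm10$. For each $\kappa$, the chain passes in turn through a $p$-corner, a positive letter of type $\kappa$, a $q$-corner and a negative letter of type $\kappa$.

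\begin{lem}\label{L:letter}
Let $(x_i)$ and $(y_j)$ be images of the chain of $w$ under elements of $\Ham(\B S^2)$, the first being re-indexed so that $0$ is a positive letter of type $\kappa$. Suppose that $(y_P|x_{-M})_{x_0}\geq L$ and $(y_0|x_M)_{x_0}\geq L$. Then the second chain has a negative letter $j\in(0,P)$ of type $\kappa$ such that
$$d(x_i,y_{j-i})\leq3D\qquad\text{for }|i|\leq9D .$$
\end{lem}

\begin{proof}
Take $c$ from (H3). We apply Lemma \ref{L:cycle} to the segments $x_{-2D},\ldots,x_{2D}$ and $y_{c-2D},\ldots,y_{c+2D}$. This is allowed for every band $Q$ whose core is within distance $2$ of $x_0$, because $2D-2>D+2$. The exponents $\pm10$ contribute at most $80D$ to the sum. The first segment has one other exponent, $n_\kappa$. The second has at most one other exponent $e$, at an interior index $j$; put $e=0$ if there is none.

Taking for $Q$ the band of $x_0$ gives $|n_\kappa+\lambda e|\leq E$, where $\lambda\in[0,1]$ is the measure of the layers of the band of $y_j$ contained in $Q$. Since $n_\kappa>E$, the index $j$ exists, $\lambda>0$, and $e\leq-n_\kappa+E$. By Lemma \ref{L:twist}, $y_j$ does not cross $Q$, so $d(y_j,x_0)\leq2$.

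We may now take for $Q$ the band of $y_j$. This gives $|\lambda'n_\kappa+e|\leq E$ with $\lambda'\in[0,1]$, so $e\geq-n_\kappa-E$. The only possible exponent in $[-n_\kappa-E,-n_\kappa+E]$ is $-n_\kappa$. Finally $|j-c|\leq D+2$, and the distance estimate follows.
\end{proof}

\subsection{Tracks}\label{SS:tracks}

Let $w$ be as above. Suppose that $f=h_1\cdots h_m$ agrees with $\psi(w)$ on $R$, where the $h_i$ have zero entropy. Then $f$ shifts the chain of $w$ by $P$, and in particular $m\geq1$.

Put $f_i=h_1\cdots h_i$ and $f_0=\mathrm{id}$, and choose vertices $v_i$ with $d(v_i,h_iv_i)\leq D$. Take a polygon $\Pi$ with $3m+1$ vertices, labelled in cyclic order by
$$
f_0\alpha,\ f_0v_1,\ f_1v_1,\ f_1\alpha,\ f_1v_2,\ f_2v_2,\ f_2\alpha,\ \ldots,\ f_{m-1}v_m,\ f_mv_m,\ f_m\alpha .
$$
Triangulate it by diagonals into $3m-1$ triangles. Gluing the side $(f_{i-1}\alpha,f_{i-1}v_i)$ to the side $(f_i\alpha,f_iv_i)$ for each $i$ gives a disc $\Sigma$ with $m$ holes. The side $(\alpha,f\alpha)$ becomes the outer boundary, and the sides $(f_{i-1}v_i,f_iv_i)$ bound the holes.

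The group $\pi=\pi_1(\Sigma)$ is freely generated by the side pairings. Send the $i$-th pairing to $f_if_{i-1}^{-1}\in\Ham(\B S^2)$. The labels then extend equivariantly to the vertices of the universal cover $\widetilde\Sigma$, and we use them to measure distances between these vertices. The outer boundary of $\Sigma$ is sent to $f$. Hence each of its lifts carries, equivariantly, an image of the chain of $w$. Each edge of such a lift, called an \emph{outer edge}, carries one period, running from the label of its initial vertex to that of its terminal vertex. The dual graph of the triangulation of $\widetilde\Sigma$ is a tree.

Consider a positive letter on an outer edge. Let $o$ be its curve, and let $o^-$ and $o^+$ be the curves $M$ steps before and after it. Colour a vertex $z$ \emph{left} if $(z|o^-)_o\geq L$, and \emph{right} if $(z|o^+)_o\geq L$. Since $(o^-|o^+)_o=0$, hyperbolicity shows that no vertex has both colours and that
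\begin{equation}\label{E:colours}
(z|z')_o\geq L-\delta\ \text{ for equal colours},\qquad(z|z')_o\leq2\delta\ \text{ for opposite colours}.
\end{equation}
Vertices of opposite colours are at distance at least $2L-4\delta>D$.

The initial vertex of the outer edge is left and its terminal vertex is right. The \emph{track} with \emph{centre} $o$ starts on this edge and proceeds as follows. Having entered a triangle through a side with a left and a right end, it \emph{dies} if the third vertex has no colour. Otherwise it leaves through the other side whose ends have opposite colours.

A track crosses no edge twice and cannot reach the boundary of a hole. If it reaches another outer edge, it stops and we say that it \emph{survives}. The initial vertex of that edge is then right and the terminal vertex is left. So Lemma \ref{L:letter} provides a negative letter of the same type on that edge, within distance $3D$ of $o$. We call it the \emph{end letter} of the track.

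For an edge $xy$ put $t(z)=(z|y)_x$. This function is $1$-Lipschitz, and direct computation gives
\begin{equation}\label{E:t}
(z|x)_o-(z|y)_o=t(o)-t(z).
\end{equation}
The \emph{position} on $xy$ of a track with centre $o$ that crosses it is $t(o)\in(0,d(x,y))$. Exchanging $x$ and $y$ replaces it by $d(x,y)-t(o)$.

\begin{lem}\label{L:apart}
Suppose that two distinct tracks cross the same edge, and that either they cross it in the same direction or both survive. Then their centres are more than $6D$ apart, and their positions are more than $5D$ apart.
\end{lem}

\begin{proof}
By (H2) it suffices to consider the centres $o,o'$. Suppose that $d(o,o')\leq6D$, and let the edge be $xy$. If a vertex $z$ had the colour of $x$ for the first track and the colour of $y$ for the second, then \eqref{E:colours} would give
$$(x|y)_o\geq\min\{(z|x)_o,\,(z|y)_{o'}-6D\}-\delta\geq L-6D-2\delta>2\delta,$$
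which is false. The same holds with $x$ and $y$ exchanged. So if both tracks pass through a triangle adjacent to a common edge, they use the same two sides of it.

If the directions agree, trace the tracks backwards. They start on the same outer edge, where distinct letters are at least $M=12D$ apart. This is a contradiction. If the directions are opposite and both tracks survive, then the first ends on the edge where the second starts. The end letter of the first is within $9D<M$ of the starting letter of the second. So these letters coincide, although one is negative and the other positive.
\end{proof}

Thus only finitely many tracks cross any edge. Since there are finitely many $\pi$-orbits of edges, and $\pi$ acts freely on tracks, every track either dies or survives.

\begin{lem}\label{L:deaths}
At most $C_1m$ orbits of tracks die.
\end{lem}

\begin{proof}
Put $\varrho_o(x,y)=2^{-(x|y)_o/2\delta}$, so that $\varrho_o(x,z)\leq\sqrt2\max\{\varrho_o(x,y),\varrho_o(y,z)\}$. We use the inequality underlying visual metrics: for $k\geq1$,
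\begin{equation}\label{E:visual}
\varrho_o(z_0,z_k)\leq2S,\qquad\text{where }S=\sum_{i=1}^k\varrho_o(z_{i-1},z_i).
\end{equation}
Indeed, choose a step such that the steps before it, and those after it, add up to at most $S/2$. By induction, each of the resulting at most three parts has $\varrho_o\leq S$ between its ends. Applying the previous inequality twice gives \eqref{E:visual}.

When a track with centre $o$ enters a triangle $xyz$ through $xy$, give this step the \emph{weight} $\min\{\varrho_o(z,x),\varrho_o(z,y)\}$. By \eqref{E:t}, the weight is at most $2^{-|t(o)-t(z)|/2\delta}$. By Lemma \ref{L:apart}, the weights of all steps entering a given triangle through a given side add up to at most $2/(1-2^{-1/2\delta})$. So the total weight of all steps, counted modulo $\pi$, is at most $18m/(1-2^{-1/2\delta})$.

Suppose that a track dies in $xyz$, where $x$ is left and $y$ is right. By symmetry, assume that $(z|x)_o\geq(z|y)_o$. Let $z_0,\ldots,z_{k-1}=x$ be the successive left vertices along the track, and put $z_k=z$. By \eqref{E:colours} and our assumption, the numbers $\varrho_o(z_{i-1},z_i)$ are the weights of distinct steps. We have $(z_0|o^-)_o=M\geq L+\delta$ and $(z|o^-)_o<L$, which forces $(z_0|z)_o<M$. By \eqref{E:visual}, the track has total weight at least $\frac12\,2^{-M/2\delta}$. The bound follows.
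\end{proof}

\begin{lem}\label{L:disjoint}
The surviving tracks can be drawn equivariantly as pairwise disjoint arcs in $\widetilde\Sigma$, each joining its starting letter to its end letter.
\end{lem}

\begin{proof}
Let each track cross each edge at its position, and make it straight in each triangle. Two tracks passing through the same triangle share a side $xy$. Let $z$ be the third vertex.

Suppose that both tracks cut off the same vertex, say $x$. The position of a track with centre $o$, measured from $x$, lies in $[d(x,o)-2\delta,d(x,o)]$ on both $xy$ and $xz$. The two positions on $xy$ differ by more than $5D>4\delta$, so the tracks have the same order on both sides. Suppose instead that the track with centre $o$ cuts off $x$ and the track with centre $o'$ cuts off $y$. Then $t(o)<t(z)<t(o')$ by \eqref{E:colours} and \eqref{E:t}. In either case the tracks are disjoint in the triangle.

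A track starts exactly at its starting letter and ends within $3D$ of its end letter. Distinct tracks have distinct end letters, by Lemma \ref{L:apart}. As letters are at least $12D$ apart, we can slide the ends to the end letters keeping the arcs disjoint.
\end{proof}

\subsection{Proof of Theorem \ref{T:sphere}}

The statement is trivial for $w=1$. If $w$ is conjugate to a non-zero power of $p$ or $q$, then $\|w\|_\Gamma=1$ and $\psi(w)$ is not the identity on $R$, so $m\geq1$. Otherwise, after conjugating by an element of $\psi(\Gamma)$, we are in the situation of Section \ref{SS:tracks}.

By Lemma \ref{L:deaths}, there is a type $\kappa$ for which the number $\nu$ of orbits of dead tracks is at most $C_1m/K$. From now on we consider only letters and tracks of this type. The outer boundary of $\Sigma$ carries $n$ positive and $n$ negative letters, which separate the $2n$ syllables of the cyclic word $w$. The surviving tracks project to $n-\nu$ disjoint arcs in $\Sigma$, each joining a positive letter to a negative one. So $2\nu$ letters remain unmatched.

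The arcs divide $\Sigma$ into regions. For a region $\Omega$, let $w_\Omega\in\Gamma$ be the product of the syllables on its boundary in cyclic order; it is defined up to conjugation. Cutting along one arc at a time and using conjugation invariance, we get
\begin{equation}\label{E:regions}
\|w\|_\Gamma\leq\sum_\Omega\|w_\Omega\|_\Gamma .
\end{equation}
Because arcs join letters of opposite signs, the syllables around a region change from powers of $p$ to powers of $q$, or back, only at unmatched letters. Hence $\|w_\Omega\|_\Gamma\leq j$ if $\Omega$ has $j>0$ unmatched letters, and $\|w_\Omega\|_\Gamma\leq1$ if it has none. Call a region \emph{plain} if it has no hole and no unmatched letter. There are at most $m+2\nu$ other regions, and they contribute at most $m+2\nu$ to \eqref{E:regions}.

\emph{Claim. If a plain region $\Omega$ has $k\leq k_0$ arcs on its boundary, then $w_\Omega=1$.}

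The region is a disc, so it lifts to $\widetilde\Sigma$. The boundary of the lift consists alternately of tracks and of segments $\sigma_1,\ldots,\sigma_k$ of chains. Each $\sigma_l$ runs from a letter to the next letter and contains one corner. Denote the exponent of this corner by $Nm_l$ and its layer measure by $\mu^l$. Then $w_\Omega$ is the $(\sum m_l)$-th power of $p$ or of $q$.

Let $Q$ be any band. By Lemma \ref{L:letter}, if $0\leq i\leq9D$, the curve $i$ steps after the end of $\sigma_l$ is within $3D$ of the curve $i$ steps before the start of $\sigma_{l+1}$. Chains are geodesics, so for $i=0$ or for $i=8D$ the former curve has distance at least $4D>3D+2$ from the core of $Q$. Extend $\sigma_l$ forwards and $\sigma_{l+1}$ backwards by this number of steps, for each $l$. Each extended segment has length at most $2(K+1)M$ and still contains just one corner. All its other exponents have absolute value at most $n_K$. Lemma \ref{L:cycle} now gives
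$$\Big|\sum_l Nm_l\,\mu^l(Q)\Big|\leq E' .$$
This holds for every $Q$, so $N|\sum m_l|\leq2^{k_0}E'<N$ by Lemma \ref{L:sum}. The claim follows.

The regions are the vertices of a tree whose edges are the arcs. By the claim no plain region has degree one, as the syllables of $w$ are non-trivial. So the tree has at most $m+2\nu$ vertices of degree one, and hence at most $(m+2\nu)/(k_0-1)$ vertices of degree greater than $k_0$. Among the plain regions only these contribute to \eqref{E:regions}, each at most $1$. By \eqref{E:choice},
$$
\|w\|_\Gamma\leq\frac{k_0}{k_0-1}\,(m+2\nu)\leq\frac m{1-\eps}.
$$
\qed

\subsection{Proof of Theorem \ref{T:main}}

Choose pairwise disjoint open annuli $R_1,R_2,\ldots$, centred at the origin and relatively compact in $\{\frac12<|z|^2<1\}$. Let $t_j$ be the area enclosed by the circle that bisects the area of $R_j$. Since $2t_j>\pi$, the disc embeds, preserving area, as a cap in a round sphere $S_j$ of area $2t_j$, with concentric circles going to parallels. After rescaling the area, $R_j$ is an annulus $R$ as in Section \ref{S:construction}. Extension by the identity gives a homomorphism $\B G\to\Ham(S_j)$ which preserves entropy.

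Theorem \ref{T:sphere} provides a twist $a_j$ and a homomorphism $\psi_j$, both supported in $R_j$. We regard them as taking values in $\B G$ and define
$$\Psi(w)=\prod_j\psi_j(w_j),\qquad w=(w_j)\in\Gamma^\infty .$$
The supports are disjoint, so $\Psi$ is a homomorphism and $\Psi(w)$ agrees with $\psi_j(w_j)$ on $R_j$. Theorem \ref{T:sphere} gives $\|\Psi(w)\|_{\Ent}\geq(1-\eps)\|w_j\|_\Gamma$ for every $j$. This is the lower bound, and it implies that $\Psi$ is injective.

Let $m=\|w\|_\infty$. Write each non-trivial $w_j$ as a product of exactly $m$ conjugates of powers of $p$ and $q$, allowing trivial powers. The $l$-th factors, taken together, are mapped to a finite product $\prod_jg_ja_j^{k_j}g_j^{-1}$ with $g_j$ supported in $R_j$. This product is conjugate, by $\prod_jg_j\in\B G$, to $\prod_ja_j^{k_j}$. The last map rotates each circle about the origin by an angle that depends smoothly on the radius, vanishes near the boundary and is constant near the origin. It is thus generated by a compactly supported radial Hamiltonian. Hence $\|\Psi(w)\|_{\Aut}\leq m$.
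\qed

\begin{rem}\label{R:Calabi}
The elements $\psi_j(p)$ and $\psi_j(q)$ are conjugate in $\B G$, so they have the same Calabi invariant. Choose further concentric annuli $R_j'$, disjoint from each other and from all the $R_i$. Multiply both elements by one radial map, supported in $R_j'$, with the opposite invariant. The proof above is unaffected, and the image of $\Psi$ then lies in the kernel of the Calabi homomorphism.
\end{rem}

\section{Groups and metric spaces in $\B G$}

\subsection{Proof of Theorem \ref{T:groups}}

We use maps in the style of Rolli \cite{Ro}. Let $H$ be a group with a conjugation-invariant norm. Let $\vartheta$ assign to each syllable $s=p^i$ or $q^i$ an element of $H$ of norm at most one, with $\vartheta(s^{-1})=\vartheta(s)^{-1}$. Extend $\vartheta$ to $\Gamma$ multiplicatively along reduced words. A conjugate of a syllable is sent to an element of norm at most one.

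When two reduced words are multiplied, some pairs of inverse syllables cancel, and then at most one pair $s,s'$ merges. So if $c$ bounds the distance from $\vartheta(ss')$ to $\vartheta(s)\vartheta(s')$ for all such pairs, then
\begin{equation}\label{E:Rolli}
\|\vartheta(w)\|\leq(1+c)\|w\|_\Gamma-c\qquad\text{for }w\neq1 .
\end{equation}

(1) Take $H=\B Z$, and let $\vartheta(s)$ be the sign of the exponent of $s$. We may take $c=1$, so $\|(pq)^n\|_\Gamma\geq n+1$ for $n\geq1$. On the other hand,
\begin{equation}\label{E:line}
(pq)^nq^{-n}=p\,(qpq^{-1})\cdots(q^{n-1}pq^{-(n-1)}).
\end{equation}
Therefore $\|(pq)^n\|_\Gamma=|n|+1$ for all $n\neq0$. For $V=\B Z^\infty$ put $\Phi(v)=\Psi\big(((pq)^{v_j})_j\big)$. The group $\B Z^k$ with the word norm embeds isometrically into $\B Z^\infty$ by the $2^k$ homomorphisms $v\mapsto\pm v_1\pm\cdots\pm v_k$.

(2) Define $\iota\colon\B F\to\Gamma$ by $\iota(y_i)=q^ip^iq^i$. This element is conjugate to $p^iq^{2i}$, so $\|\iota(v)\|_\Gamma\leq2\|v\|$. Take $H=\B F$, with $\vartheta(p^{\pm i})=y_i^{\pm1}$ and $\vartheta(q^{\pm i})=1$ for $i\geq1$. In the image of a reduced word no two powers of $p$ come into contact, so $\vartheta\circ\iota$ is the identity. By \eqref{E:Rolli} with $c=3$, we get $\|v\|\leq4\|\iota(v)\|_\Gamma$. Apply $\iota$ in every coordinate and use Theorem \ref{T:main} with $\eps=\frac15$.
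\qed

\subsection{A countable net}

\begin{prop}\label{P:net}
The space $(\B G,\B d_{\Aut})$ has a countable net.
\end{prop}

\begin{proof}
For $r<1$ let $\B G_r\subset\B G$ consist of the elements supported in the closed disc of radius $r$. It is a Polish group in the $C^\infty$ topology. Put $r_0=\sqrt3/2$. Let $Y_{m,j}$ be the set of elements of $\B G_{r_0}$ that are products of $m$ time-one maps of time-independent Hamiltonians supported in the closed disc of radius $1-1/j$.

The sets $Y_{m,j}$ cover $\B G_{r_0}$. They are analytic, so they have the Baire property \cite[21.6]{Ke}, and one of them is non-meagre. By Pettis' theorem \cite[9.9]{Ke}, the corresponding set $Y_{m,j}^{-1}Y_{m,j}$ contains a neighbourhood $\mathcal V$ of the identity in $\B G_{r_0}$. The autonomous norm is at most $2m$ on $\mathcal V$.

We pass to an arbitrary $r<1$ by the usual fragmentation argument \cite{Ba}. An element $f\in\B G_r$ close to the identity has a $C^\infty$-small generating function $F$, supported in the same disc. Let $x$ be the first coordinate, and let $\lambda(x)$ be a cut-off equal to $1$ for $x\leq-\frac1{10}$ and to $0$ for $x\geq\frac1{10}$. Let $f_1\in\B G_r$ be generated by $\lambda F$, and put $f_2=f_1^{-1}f$. For $f$ close enough to the identity, $f_1$ is supported in $\{x\leq\frac1{10}\}$ and $f_2$ in $\{x\geq-\frac15\}$. Both tend to the identity as $f$ does.

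These two parts of the closed disc of radius $r$ are convex and have area less than $3\pi/4$. So each is moved into the disc of radius $r_0$ by a fixed element of $\B G$. Hence, for $f$ in some neighbourhood of the identity in $\B G_r$, both $f_1$ and $f_2$ are conjugate to elements of $\mathcal V$, and $\|f\|_{\Aut}\leq4m$. Every element of $\B G_r$ is therefore within distance $4m$ of a countable $C^\infty$-dense subset. Since $m$ does not depend on $r$, the union of these subsets over rational $r$ is a net.
\end{proof}

\subsection{Proof of Theorem \ref{T:spaces}}

Put $z_n=(pq)^nq^{-n}$ for $n\in\B Z$. For $n\geq1$ we have $\|z_n\|_\Gamma\leq n$ by \eqref{E:line}, and $\|z_n\|_\Gamma\geq\|(pq)^n\|_\Gamma-1=n$. As $z_k^{-1}z_l$ is conjugate to $z_{l-k}$, the map $n\mapsto z_n$ is an isometric embedding of $\B Z$ into $\Gamma$. Applying it in each coordinate and composing with $\Psi$, we obtain a map $\Theta\colon\B Z^\infty\to\B G$ with
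$$(1-\eps)\|v-v'\|_\infty\leq\B d(\Theta(v),\Theta(v'))\leq\|v-v'\|_\infty .$$

(1) The metric $\B d$ takes integer values, so the condition is necessary. A finite metric space $Z$ with integer distances embeds isometrically into $\B Z^\infty$ by $x\mapsto(d_Z(x,y))_{y\in Z}$. If $\eps\cdot\operatorname{diam}Z<1$, then $\Theta$ is isometric on the image, again because $\B d$ takes integer values.

(2) Having a countable net passes to subspaces and is a quasi-isometry invariant. So the condition is necessary, by Proposition \ref{P:net} and the inequality $\B d_{\Ent}\leq\B d_{\Aut}$.

Conversely, a space is quasi-isometric to any of its nets, so it suffices to embed a separable space $Z$. By Aharoni's theorem \cite{Ah}, in the sharp form due to Kalton and Lancien \cite{KL}, there is a map $\xi\colon Z\to c_0$ with
$$\tfrac12d_Z(x,y)\leq\|\xi(x)-\xi(y)\|_\infty\leq d_Z(x,y).$$
Rounding each coordinate to a nearest integer gives a map to $\B Z^\infty$ and changes distances by at most one. Its composition $\Xi$ with $\Theta$ satisfies
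$$\tfrac{1-\eps}2\,d_Z(x,y)-1\leq\B d(\Xi(x),\Xi(y))\leq d_Z(x,y)+1 .$$
\qed

\section{Further comments}\label{S:comments}

\subsection{Exact isometries}
The norms are integers, so the homomorphism $\Psi$ preserves all distances smaller than $1/\eps$. We do not know whether $\Gamma$ admits an isometric homomorphism to $\B G$. The additive constant in Theorem \ref{T:groups}(1) cannot simply be dropped. Powers of an autonomous map are autonomous, so no homomorphism $\B Z\to\B G$ is isometric.

\subsection{The word metric in infinite rank}
By Theorem \ref{T:spaces}, the group $\B Z^\infty$ with its word metric embeds quasi-isometrically into $\B G$ as a metric space. We do not know whether it embeds by a bi-Lipschitz homomorphism.

\subsection{Other surfaces}
The twist $a$ is autonomous on the sphere. Hence Theorem \ref{T:sphere} embeds a single copy of $\Gamma$ into $\Ham(\B S^2)$, with distortion arbitrarily close to one in both metrics. The passage to $\Gamma^\infty$ uses the freedom to cap off the disc. We have not proved Theorem \ref{T:main} for any closed surface.

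\end{document}
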